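\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\MTL}{\texttt{MTL}}
\newcommand{\MITL}{\texttt{MITL}}
\newcommand{\MITLzi}{\ensuremath{\texttt{MITL}_{0,\infty}}}
\newcommand{\MITLwi}{\ensuremath{\texttt{MITL}_{\mathrm{WI}}}}
\newcommand{\MTLwp}[1][]{\ensuremath{\texttt{MTL}_{\mathrm{WP}}^{#1}}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\EXPSPACE}{\textsf{EXPSPACE}}
\newcommand{\NEXP}{\textsf{NEXPTIME}}
\newcommand{\U}{\mathbin{\mathcal{U}}}
\newcommand{\Ev}{\lozenge}
\newcommand{\Al}{\square}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\wid}[1]{\lVert #1\rVert}
\newcommand{\G}{\mathsf{G}}
\newcommand{\E}{\mathsf{E}}

\title{Wide Intervals Modulo a Period:\\ The PSPACE Boundary of MITL}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
\emph{Metric Interval Temporal Logic} (\MITL) has \EXPSPACE-complete satisfiability and model checking problems. Roohi and Viswanathan showed that both drop to \PSPACE\ for \MITLwi, where every interval is wide compared with its distance from $0$. We prove that it is enough for intervals to be wide compared with their distance from the multiples of a common period, provided that operators needing a non-zero multiple are evaluated during polynomially many periods only. The resulting logic \MTLwp\ contains \MITLwi, allows singleton intervals, and has formulas whose timed automata need exponentially many clocks. We then prove a converse. If a fragment of \MITL\ is defined by restricting intervals and admits an unbounded interval, it is in \PSPACE\ exactly when it lies inside \MTLwp. The same characterization holds for all such fragments, with or without unbounded intervals, if and only if superpolynomial nondeterministic time cannot be simulated in polynomial space.
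\end{abstract}

\section{Introduction}\label{sec:intro}

Requirements on real-time systems often combine a long delay with a small tolerance. In \emph{Metric Temporal Logic} (\MTL)~\cite{Koy90}, such a requirement is written by attaching a narrow interval to a temporal operator. For instance, if time is measured in seconds and $N=86400$, the formula
\begin{equation}\label{eq:example}
\varphi_N=\Al_{[0,N]}\bigl(\mathtt{req}\rightarrow\Ev_{[N,N+1]}\,\mathtt{resp}\bigr)
\end{equation}
says that each request made on the first day is answered a day later, with a tolerance of one second.

The cost of satisfiability and model checking depends on which intervals are allowed. For \MTL\ both problems are undecidable. They are \EXPSPACE-complete for \MITL, which forbids singleton intervals, and \PSPACE-complete for \MITLzi, in which each interval starts at $0$ or is unbounded~\cite{AFH96}. Roohi and Viswanathan~\cite{RV18} extended the last result to \MITLwi, in which the supremum of a bounded interval is at most $n$ times its width, $n$ being the size of the formula. They translate such a formula into a timed automaton with $O(n^2)$ clocks. This method cannot handle $\varphi_N$: its size is $O(\log N)$, but every timed automaton for it has at least $\lfloor N/2\rfloor$ clocks (Proposition~\ref{prop:clocks}).

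We show that polynomial space nevertheless suffices well beyond \MITLwi. The \emph{index} of an \MTL\ formula measures how far its intervals are, relative to their widths, from the multiples of a common period. Our first result (Section~\ref{sec:wp}) decides satisfiability and model checking in space polynomial in the input size and the index. We call the formulas of polynomial index \MTLwp. They include all of \MITLwi, the formulas $\varphi_N$, and every formula that uses only one interval, however narrow.

Our second result (Section~\ref{sec:necessity}) is that no restriction on the intervals of \MITL\ does better. A formula of large index has intervals with which one can lay out a large grid on the time line. It follows, with no complexity assumption, that a fragment defined by its intervals and admitting an unbounded one is in \PSPACE\ if and only if its index is polynomially bounded. For fragments without an unbounded interval we obtain the same conclusion from a hypothesis on nondeterministic time. We also prove that the conclusion implies the hypothesis, so no weaker one would do. The characterization extends to fragments with singleton intervals that admit an interval starting at $0$.

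\subsubsection{Related Work.}
The closest result is the theorem on \MITLwi\ in~\cite{RV18}. The ratio of an endpoint of an interval to its width also governs the number of clocks in the translations of~\cite{MNP06,FMNP19} for signals, and of~\cite{BEG13,AGGS24,HKMMP25} for timed words. Merely replacing $n$ by a polynomial in the definition of \MITLwi\ is therefore not new. A \PSPACE\ bound for \MITL\ with unary constants over timed words is stated in~\cite{BSV26}. In another line of work, \MTL\ with bounded intervals was shown to be \EXPSPACE-complete, and in \PSPACE\ for unary constants~\cite{BMOW07,BMOW08}. Over signals, this \PSPACE\ bound and the one for \MITLwi\ are both special cases of ours.

Our algorithm uses three known ideas. Stacking consecutive segments of a signal comes from~\cite{BMOW08,ORW09}. Shifting a signal by alternating $\Ev_{[0,c]}$ and $\Al_{[0,c]}$ is used in~\cite{FMNP19}. Remembering a clock valuation in duplicate clocks is taken from~\cite{FQSW19}. Several individual fragments are classified in~\cite{LWW07,PS12}; the latter includes a \NEXP-complete fragment with bounded intervals. We know of no earlier classification that covers arbitrary restrictions on intervals. The flat fragments of~\cite{BMOW07,BMOW08} restrict where an interval may occur, and so lie outside our classification.

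\section{Preliminaries}\label{sec:prelim}

\paragraph{Intervals.}
Intervals in formulas are non-empty subsets of $\Real_{\ge0}$ other than $[0,0]$, with rational or infinite endpoints. The two excluded cases give trivial operators. We write $\underline I$ and $\overline I$ for the infimum and supremum of $I$, and $\wid I=\overline I-\underline I$ for its width. For bounded $I$ we put $\sigma(I)=\underline I+\overline I$.

\paragraph{Signals.}
A \emph{signal} over a finite set $\mathtt{AP}$ of propositions is a function $f:\Real_{\ge0}\to2^{\mathtt{AP}}$ that is \emph{finitely variable}: it has finitely many discontinuities in each bounded interval. When $f$ is understood, $p(t)$ means $p\in f(t)$.

\subsection{Metric Temporal Logic}

\begin{definition}[Syntax and Semantics]
\MTL\ formulas are given by
\[
\varphi::=\top\mid p\mid\neg\varphi\mid\varphi\vee\varphi\mid\varphi\U_I\varphi .
\]
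Along a signal, $\varphi_1\U_I\varphi_2$ holds at time $t$ if there is $s\in t+I$ such that $\varphi_2$ holds at $s$ and $\varphi_1$ holds throughout $(t,s)$. The other cases are as usual. A \emph{model} of $\varphi$ is a signal along which $\varphi$ holds at $0$.
\end{definition}

We abbreviate $\Ev_I\varphi=\top\U_I\varphi$ and $\Al_I\varphi=\neg\Ev_I\neg\varphi$. Without subscripts, $\U$ means $\U_{(0,\infty)}$ and $\Al$ means $\Al_{[0,\infty)}$. With the corrected semantics of~\cite{RV18}, release is the dual of until and needs no separate treatment. The truth value of any formula along a signal is finitely variable~\cite{RV18}.

The size $|\varphi|\ge2$ is the length of a binary encoding of $\varphi$, with numerators and denominators written in binary. A formula can be \emph{padded} with conjuncts $\top$. It is in \MITL\ if it has no singleton interval, and in \MITLwi\ if $\overline I\le|\varphi|\cdot\wid I$ for each of its bounded intervals.

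A \emph{warp of period $\pi$} is an increasing bijection $h$ of $\Real$ with $h(0)=0$ and $h(t+\pi)=h(t)+\pi$. The differences $t-s$ and $h(t)-h(s)$ compare in the same way with every multiple of $\pi$. Hence applying $h$ to time preserves the truth of formulas whose constants are multiples of $\pi$.

\subsection{Timed Automata}

A \emph{constraint} is a Boolean combination of propositions and of comparisons of clocks with rational constants. A \emph{timed automaton} has finitely many clocks, locations and edges, a start location without incoming edges, and a family of accepting sets of edges. Each location carries a constraint, its invariant. Each edge carries a constraint, its guard, and a set of clocks to reset.

A run on a signal begins in the start location with all clocks at $0$, and takes consecutive edges $e_0,e_1,\dots$ at times $0=t_0<t_1<\cdots$ that tend to infinity. The guard of $e_i$ must hold at $t_i$, before the resets. The invariant of its target must hold throughout $(t_i,t_{i+1})$. The run accepts if it uses every accepting set infinitely often. Each location other than the start has an idle loop, guarded by its invariant and resetting nothing. So a run can be made to take an edge at any prescribed time, and synchronous products accept intersections.

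\emph{Satisfiability} asks whether $\varphi$ has a model. \emph{Model checking} asks whether every signal accepted by a timed automaton $\mathcal T$ is a model of $\varphi$.

An automaton has \emph{succinct size} $s$ if it has at most $s$ clocks, propositions, constants and accepting sets, and its locations and edges are given by descriptions of at most $s$ bits that can be recognized in space polynomial in $s$. We use two known facts.
\begin{description}
\item[(T1)] For each \MITL\ formula, some timed automaton accepts exactly its models~\cite{AFH96,RV18,FMNP19}. We need this only for a fixed finite list of formulas.
\item[(T2)] Emptiness of a timed automaton is decidable in space polynomial in its succinct size, by exploring the region graph on the fly~\cite{AD94}.
\end{description}

\section{\MTL\ with Wide Intervals Modulo a Period}\label{sec:wp}

The \emph{horizon} of an occurrence of a subformula is the sum of $\overline I$ over all operators $\U_I$ that properly enclose it. It may be infinite. It bounds the times at which the truth of that occurrence matters.

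\begin{definition}[Index]\label{def:index}
Let $K$ be a positive integer and $P$ a positive real. A formula $\varphi$ is \emph{$K$-wide modulo $P$} if, for every occurrence of a subformula $\theta_1\U_I\theta_2$ with $I$ bounded, there is $m\in\{0,\dots,K\}$ such that
\begin{enumerate}
\item $I\subseteq\bigl[\,mP-K\wid I,\ mP+K\wid I\,\bigr]$, and
\item $m=0$, or the horizon of the occurrence is at most $KP$.
\end{enumerate}
The \emph{index} $\kappa(\varphi)$ is the least $K$ for which such a $P$ exists, or $\infty$ if there is none. For a positive integer $c$, \MTLwp[c] is the set of \MTL\ formulas with $\kappa(\varphi)\le|\varphi|^c$.
\end{definition}

\begin{example}\label{ex:index}
\begin{enumerate}
\item Taking $m=0$ everywhere shows that $\MITLwi\subseteq\MTLwp[1]$.
\item The formula $\varphi_N$ of~\eqref{eq:example} has index $1$, with $P=N$.
\item If $\varphi$ uses only one interval $I$, then $\kappa(\varphi)\le|\varphi|$. For bounded $I$, take $P=\overline I$ and $m=1$.
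\item If all intervals are bounded and have integer endpoints, then $P=1$ and $m=\underline I$ work for any $K$ that is at least the sum of the constants in $\varphi$. This covers bounded \MTL\ with unary constants.
\item For an integer $r\ge2$, the formula $\Al_{[1,r^2]}\Ev_{[r,r+1]}p$ has index at least $r/2$. For the inner operator, $m=0$ forces $K>r$, while $m\ge1$ forces $P\le r+K$ and hence $r^2\le K(r+K)$.
\end{enumerate}
\end{example}

The period is easy to find. If every $m$ is $0$, take $P=1$. Otherwise, increase $P$ until one of the inequalities $mP-K\wid I\le\underline I$ with $m\ge1$ becomes tight. All conditions remain true, and now $P=(\underline I+K\wid I)/m$. Trying all values of this form decides whether $\kappa(\varphi)\le K$, and finds a rational $P$, in space polynomial in $|\varphi|+\log K$.

\begin{theorem}\label{thm:upper}
Let $\varphi$ be an \MTL\ formula of size $n$ and finite index $K$, and let $\mathcal T$ be a timed automaton with $k$ clocks. In space polynomial in $n+K+|\mathcal T|$ one can construct a timed automaton $\mathcal B$ with the following properties.
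\begin{enumerate}
\item $\mathcal B$ accepts some signal if and only if $\mathcal T$ accepts a model of $\varphi$.
\item $\mathcal B$ has $O(K(nK+k))$ clocks.
\item The succinct size of $\mathcal B$ is polynomial in $n+K+|\mathcal T|$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:upper}
Satisfiability and model checking for formulas of finite index are decidable in space polynomial in the input size and the index. For every $c$, both problems are \PSPACE-complete for \MTLwp[c].
\end{corollary}
\begin{proof}
Combine Theorem~\ref{thm:upper} with (T2). For satisfiability, let $\mathcal T$ accept all signals. For model checking, use $\neg\varphi$, which has the same index. Hardness holds already for \MITLzi~\cite{AFH96}.\qed
\end{proof}

We first explain why $\mathcal B$ cannot be required to accept the models of $\varphi$ (Section~\ref{sec:versus}). The proof of the theorem then has two steps. Section~\ref{sec:split} splits each delay into a multiple of $P$ and a short remainder, and Section~\ref{sec:fold} eliminates the multiples of $P$.

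\subsection{Comparison with Wide Intervals}\label{sec:versus}

\begin{proposition}\label{prop:clocks}
A timed automaton that accepts exactly the models of $\varphi_N$ has at least $\lfloor N/2\rfloor$ clocks.
\end{proposition}
\begin{proof}
Suppose it has fewer, and let $Q$ be a common denominator of its constants. Choose distinct $u_i\in(0,1/Q)$ for $0\le i<\lfloor N/2\rfloor$. Let $\mathtt{req}$ hold exactly at the times $2i+u_i$, and $\mathtt{resp}$ exactly at the times $N+1+2i+u_i$. This signal is a model, so it has an accepting run.

For each clock, consider the time of its last reset in $[0,N]$, or $0$ if there is none. Some $u_i$ is congruent modulo $1/Q$ to none of these times. Choose a warp $h$ of period $1/Q$ that fixes them all and has $h(u_i)>u_i$. Apply $h$ to the signal and the run from time $N=h(N)$ onwards. All clock comparisons are preserved, so the new signal is accepted. But it has no response in $[N+2i+u_i,\ N+1+2i+u_i]$, and so is not a model.\qed
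\end{proof}

By the clock bound of~\cite{RV18}, an \MITLwi\ formula equivalent to $\varphi_N$ has size $\Omega(\sqrt N)$. So formulas of index $1$ can already be exponentially more succinct than \MITLwi.

\subsection{Splitting the Delays}\label{sec:split}

Call a proposition \emph{$c$-thick} if every maximal interval on which it holds either contains $0$ or has length at least $2c$. For $c>0$, let $\delta_c(x,y)$ be the formula
\begin{align*}
&\Al\neg\bigl(\neg x\U(x\wedge\Ev_{(0,2c)}\neg x)\bigr)\ \wedge\
\Al\neg\bigl(\neg x\wedge(x\U\top)\wedge\Ev_{(0,2c)}\neg x\bigr)\\
&\wedge\ \Al\bigl(y\leftrightarrow\Ev_{[0,c]}\Al_{[0,c]}x\bigr).
\end{align*}

\begin{lemma}[Short Delays]\label{lem:delay}
A signal is a model of $\delta_c(x,y)$ if and only if $x$ is $c$-thick and $y(t)\Leftrightarrow x(t+c)$ for all $t\ge0$.
\end{lemma}
\begin{proof}
Consider the maximal intervals of $x$ that avoid $0$ and are shorter than $2c$. The first conjunct excludes exactly the left-closed ones, and the second the left-open ones. The formula $\Ev_{[0,c]}\Al_{[0,c]}x$ holds at $t$ if and only if $x$ holds on some closed interval of length $c$ containing $t+c$. For $c$-thick $x$, this is equivalent to $x(t+c)$.\qed
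\end{proof}

Fix $\varphi$, $n$ and $K$ as in Theorem~\ref{thm:upper}, with the rational period $P$ found above, and put $M=2K+1$. A \emph{link} is a triple $(z,y,m)$ of two propositions and an integer $1\le m\le K$. A signal \emph{respects} the link if
\[
z(t)\Leftrightarrow y(t+mP)\qquad\text{whenever } t\ge0\text{ and }t+mP<MP .
\]

\begin{lemma}[Normal Form]\label{lem:nf}
One can construct a conjunction $\psi$ of $O(nK)$ formulas, using fresh propositions, and a set of at most $n$ links, with the following properties.
\begin{enumerate}
\item Each conjunct comes from a fixed finite list of \MITL\ formulas, by renaming propositions and multiplying all constants by one positive rational.
\item A signal is a model of $\varphi$ if and only if it extends to a model of $\psi$ that respects the links.
\end{enumerate}
\end{lemma}
\begin{proof}
Introduce a proposition $x_\theta$ for each occurrence $\theta$ of a subformula, and make $x_\varphi$ a conjunct. If $\theta$ is atomic, a Boolean combination, or an until with an unbounded interval, add the conjunct that defines $x_\theta$ from the operands, such as $\Al(x_\theta\leftrightarrow x_{\theta_1}\U_Ix_{\theta_2})$.

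Now let $\theta=\theta_1\U_I\theta_2$ with $I$ bounded, and let $m$ be as in Definition~\ref{def:index}. Put $a=\underline I$, $d=a-mP$ and $c=|d|/(2K)$. Then $2c\le\wid I$. With fresh propositions $z,y_0,\dots,y_{2K}$, add the conjuncts
\[
\Al\bigl(x_\theta\leftrightarrow(z\wedge(x_{\theta_1}\U_{I+[0,\infty)}x_{\theta_2}))\bigr)
\qquad\text{and}\qquad
\Al\bigl(y_0\leftrightarrow\Ev_{I-a}\,x_{\theta_2}\bigr),
\]
where $\Ev_{I-a}$ is omitted if $I$ is a singleton. For each $0\le i<2K$, add $\delta_c(y_i,y_{i+1})$ if $d>0$, add $\delta_c(y_{i+1},y_i)$ if $d<0$, and add $\Al(y_i\leftrightarrow y_{i+1})$ if $d=0$. Finally, add the conjunct $\Al(z\leftrightarrow y_{2K})$ if $m=0$, and the link $(z,y_{2K},m)$ otherwise. Property~1 is clear.

We will use the equivalence
\begin{equation}\label{eq:until}
\chi_1\U_I\chi_2\ \equiv\ \Ev_I\chi_2\wedge(\chi_1\U_{I+[0,\infty)}\chi_2).
\end{equation}
It holds because the earlier of two witnesses for the right side is a witness for the left side.

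Take a model of $\psi$ that respects the links. By Lemma~\ref{lem:delay}, $y_{2K}(t)\Leftrightarrow y_0(t+d)$ whenever $t\ge0$ and $t+d\ge0$. Let $t$ be at most the horizon of $\theta$. Then $m=0$ or $t+mP\le2KP<MP$, and therefore
\[
z(t)\Leftrightarrow y_{2K}(t+mP)\Leftrightarrow y_0(t+a)\Leftrightarrow \Ev_Ix_{\theta_2}\text{ holds at }t .
\]
By~\eqref{eq:until}, $x_\theta$ agrees at $t$ with $x_{\theta_1}\U_Ix_{\theta_2}$. This formula depends on its operands only up to time $t+\overline I$, which is within their horizon. By induction, every $x_\theta$ agrees with $\theta$ up to its horizon. In particular $\varphi$ holds at $0$.

Conversely, take a model of $\varphi$, and give each $x_\theta$ the truth value of $\theta$. For a bounded until as above, let $Y\subseteq\Real$ be the union of the sets $s-(I-a)$ over all times $s$ at which $\theta_2$ holds. Define
\[
y_i(t)\Leftrightarrow t+\tfrac{id}{2K}\in Y,\qquad z(t)\Leftrightarrow t+a\in Y .
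\]
If $I$ is a singleton, then $Y$ is the truth set of $\theta_2$ and $d=0$. Otherwise $Y$ is a union of intervals of positive length $\wid I\ge2c$, so each $y_i$ is $c$-thick. In both cases the extended signal is finitely variable. It respects the links, and it satisfies $\psi$ by Lemma~\ref{lem:delay} and~\eqref{eq:until}.\qed
\end{proof}

\subsection{Folding the Time Line}\label{sec:fold}

A link relates times that are far apart. If we cut the signal at the multiples of $P$ and read the segments in parallel, it relates simultaneous values instead. It remains to check that the runs on consecutive segments fit together.

\begin{lemma}[Folding]\label{lem:fold}
Let $\mathcal A$ be a timed automaton with $k'$ clocks. There is a timed automaton $\mathcal B$ with $(2M+1)k'+1$ clocks that accepts some signal if and only if $\mathcal A$ accepts a signal respecting the links. Its succinct size is polynomial in $n$, $K$ and the succinct size of $\mathcal A$.
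\end{lemma}
\begin{proof}
The automaton $\mathcal B$ contains copies $0,\dots,M$ of $\mathcal A$. Copy $i$ has its own version $x^i$ of each clock $x$, and its own version $p^i$ of each proposition $p$. There are also duplicate clocks $\hat x^i$ for $1\le i\le M$, and one clock that measures global time. Put $\Delta=(M+1)P$. A run has three phases.

\emph{Guessing.} Before time $\Delta$, the automaton guesses and remembers locations $q_1,\dots,q_M$ of $\mathcal A$. It may reset each pair $\{x^i,\hat x^i\}$ at any time in this phase. The duplicates are never reset afterwards. Let $v_i$ be the valuation of copy $i\ge1$ at time $\Delta$; any valuations with values in $(0,\Delta)$ can be obtained. Let $q_0$ be the start location and $v_0$ the zero valuation. To implement $v_0$, the first guard of copy $0$ is evaluated on zero, and its first edge resets all its clocks.

\emph{Simulating.} At time $\Delta$, each copy $i$ takes an edge from $(q_i,v_i)$. The copies run synchronously during $[\Delta,\Delta+P)$. Throughout this interval, $\mathcal B$ requires $z^i\leftrightarrow y^{i+m}$ for every link $(z,y,m)$ and every $i$ with $i+m<M$.

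\emph{Checking.} At time $\Delta+P$, each copy $i<M$ must be in location $q_{i+1}$. Let $v_i'$ be its valuation at that time. From this time on, it takes no edge and its invariant is ignored. For each clock $x$ and each $i<M$, the automaton must later pass the test
\[
x^i=\Delta\ \wedge\ \hat x^{i+1}=\Delta+P .
\]
Flags record the tests passed, and an extra accepting set demands that all flags be set. Copy $M$ runs forever and supplies the other accepting sets.

In the last phase, $\hat x^{i+1}-x^i$ has the constant value $v_{i+1}(x)+P-v_i'(x)$. So the test can be passed only if $v_i'(x)=v_{i+1}(x)$, and it can be passed whenever these values are equal and less than $\Delta$. Hence in an accepting run of $\mathcal B$ the runs of the copies concatenate to an accepting run of $\mathcal A$, on a signal that respects the links.

Conversely, take such a run of $\mathcal A$. Using idle loops, make it take an edge at each of the times $P,2P,\dots,MP$. Just before these edges, all clock values lie in $(0,MP]\subseteq(0,\Delta)$. Cutting the run there gives an accepting run of $\mathcal B$.\qed
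\end{proof}

\subsubsection{Constructing the Automaton.}
By (T1) and rescaling, each conjunct of $\psi$ in Lemma~\ref{lem:nf} has a timed automaton with a constant number of clocks, locations and edges. Its constants have bit length polynomial in $n+\log K$. Let $\mathcal A$ be the product of these automata with $\mathcal T$. It has $O(nK)+k$ clocks, and succinct size polynomial in $n+K+|\mathcal T|$. Applying Lemma~\ref{lem:fold} to $\mathcal A$ proves Theorem~\ref{thm:upper}.

\section{Necessity of Being Wide Modulo a Period}\label{sec:necessity}

We now ask whether some other restriction on intervals could give a \PSPACE\ fragment not covered by Corollary~\ref{cor:upper}. As in \MITLwi, we let the permitted intervals depend on the size of the formula.

\begin{definition}[Interval Fragments]
An \emph{interval fragment} is a set $\mathcal F$ of \MTL\ formulas, recognizable in polynomial space, with this closure property: if $\varphi\in\mathcal F$, every interval of $\psi$ occurs in $\varphi$, and $|\psi|\ge|\varphi|$, then $\psi\in\mathcal F$. It \emph{admits} an interval $J$ if $\varphi\wedge\Ev_J\top\in\mathcal F$ for all $\varphi\in\mathcal F$.
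\end{definition}

Examples are \MITL, \MITLzi, \MITLwi, the formulas over any set of intervals recognizable in polynomial space, and the formulas with at most $k$ distinct intervals.

A \emph{superpolynomial bound} is a non-decreasing function $g:\mathbb N\to\mathbb N$ with $g(n)\le2^n$ that is computable in space polynomial in $n$ and is not bounded by any polynomial. Let $\mathrm{Time}_g$ be the set of nondeterministic one-tape Turing machines $\mathcal M$ that accept the empty input within $g(|\mathcal M|)$ steps. Define $\mathrm{Space}_g$ in the same way, counting tape cells. Encodings of machines may be padded. The usual diagonal argument, given in the appendix, proves the following.

\begin{lemma}\label{lem:space}
$\mathrm{Space}_g\notin\PSPACE$ for every superpolynomial bound $g$.
\end{lemma}

The corresponding statement for time is open, as it implies $\PSPACE\ne\NEXP$.
\begin{description}
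\item[(H)] $\mathrm{Time}_g\notin\PSPACE$ for every superpolynomial bound $g$.
\end{description}

\begin{theorem}\label{thm:dichotomy}
Let $\mathcal F$ be an interval fragment that is contained in \MITL\ or admits an interval with infimum $0$. Consider the following statements.
\begin{itemize}
\item[(a)] Satisfiability for $\mathcal F$ is in \PSPACE.
\item[(b)] Model checking for $\mathcal F$ is in \PSPACE.
\item[(c)] $\mathcal F\subseteq\MTLwp[c]$ for some $c$.
\end{itemize}
Then:
\begin{enumerate}
\item If $\mathcal F$ admits an unbounded interval, the three statements are equivalent.
\item If (H) holds, they are equivalent for every such $\mathcal F$, whether or not it admits an unbounded interval.
\item If (H) fails, some interval fragment contained in \MITL\ satisfies (a) but not~(c).
\end{enumerate}
\end{theorem}

In part~1, any formula can be placed under an unbounded operator, which makes all its horizons infinite. There, (c) says that for some $c$ we have $\overline I\le|\varphi|^c\wid I$ for all bounded intervals of all $\varphi\in\mathcal F$. Up to the degree of the polynomial, \MITLwi\ is thus the largest \PSPACE\ interval fragment that admits the untimed until.

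Corollary~\ref{cor:upper} shows that (c) implies (b). Also (b) implies (a), by checking $\neg\varphi$ against an automaton that accepts all signals. To get from (a) to (c), we show that a large index yields a long path of well-separated time points, and we place the rows of a tiling along this path.

\subsection{Layouts}

Let $\varphi$ be a formula with at least one bounded interval, and let $B$ be the largest finite supremum of its intervals. An \emph{$L$-layout} consists of a bounded interval $W$ of $\varphi$ and a sequence of reals $x_0,x_1,\dots$ such that
\begin{itemize}
\item each $x_{i+1}-x_i$ is $\pm\sigma(I)$ for an interval $I$ of $\varphi$ with $\wid I\le\wid W$, and
\item $|x_i-x_{i'}|>L\wid W$ for all $i\ne i'$.
\end{itemize}

\begin{lemma}[Period or Layout]\label{lem:layout}
Let $L\ge2$ be an integer with $\kappa(\varphi)>4|\varphi|L^5$.
\begin{enumerate}
\item There is an infinite increasing $L$-layout.
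\item If all intervals of $\varphi$ are bounded, there is an $L$-layout with $L$ points, all of them in $[0,4B]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $K=4|\varphi|L^5$. Call a bounded interval \emph{narrow} if $\sigma(I)>4L^5\wid I$. The other bounded intervals satisfy Definition~\ref{def:index} with $m=0$, so $\varphi$ has a narrow interval. For any narrow $I$, taking $W=I$ and $x_i=i\sigma(I)$ gives an $L$-layout. This proves part~1. It also proves part~2 if some narrow $I$ has $\sigma(I)\le B/L$.

Suppose that part~2 fails. List the narrow intervals as $I_1,\dots,I_k$, with $\sigma_j=\sigma(I_j)$ and widths $w_1\le\dots\le w_k$. Then $B/L<\sigma_j\le2B$ for all $j$. Take $\sigma_1$ as the unit of time, so that
\[
\sigma_1=1,\qquad B<L,\qquad\sigma_j<2L,\qquad w_j<\frac1{2L^4}.
\]
Write $\langle y\rangle$ for the distance from $y$ to the nearest integer.

\smallskip\noindent\emph{Claim.} Let $y_0=0,y_1,\dots,y_{L-1}$ have all consecutive differences in $\{\sigma_1,\dots,\sigma_j\}$. Then $\langle y_i-y_{i'}\rangle\le Lw_j$ for some $i\ne i'$.

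\smallskip
Suppose not. Start at $0$ and follow the steps of the sequence. After each step, subtract $\sigma_1=1$ repeatedly until the current point is in $[0,1)$. This visits at least $L$ points, all in $[0,1+2B)\subseteq[0,4B]$. Two points that come from different $y_i$ are more than $Lw_j$ apart by assumption. Two that come from the same $y_i$ differ by a non-zero integer, and $1>Lw_j$. So we have an $L$-layout with $W=I_j$, a contradiction. This proves the claim.

Apply the claim to $y_i=i\sigma_j$. It gives an integer $1\le q_j<L$ with $\langle q_j\sigma_j\rangle\le Lw_j$. So there is a multiple $\beta_j$ of $1/q_j$ with
\begin{equation}\label{eq:approx}
|\sigma_j-\beta_j|\le Lw_j .
\end{equation}

Next we show that the $\beta_j$ have a small common denominator. Let $\Gamma_j$ be the subgroup of $\mathbb Q/\mathbb Z$ generated by $\beta_1,\dots,\beta_j$, with $\Gamma_0$ trivial. It consists of the multiples of $1/|\Gamma_j|$, and $|\Gamma_j|\le q_j|\Gamma_{j-1}|$. Suppose $|\Gamma_k|\ge L$. Then the least $j$ with $|\Gamma_j|\ge L$ has $|\Gamma_j|<L^2$.

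As is well known, $\Gamma_j$ can be listed without repetition, starting from $0$, with consecutive differences among $\beta_1,\dots,\beta_j$. Indeed, by induction one runs through a coset of $\Gamma_{j-1}$ along a translate of its list, adds $\beta_j$ to enter the next coset, and repeats. Take the first $L$ elements of this list. Replace each step by the corresponding member of $\sigma_1,\dots,\sigma_j$, obtaining reals $y_0,\dots,y_{L-1}$. By~\eqref{eq:approx}, for $i\ne i'$,
\[
\langle y_i-y_{i'}\rangle\ \ge\ \frac1{|\Gamma_j|}-(L-1)Lw_j\ >\ \frac1{L^2}-L^2w_j+Lw_j\ >\ Lw_j .
\]
This contradicts the claim. Hence $q=|\Gamma_k|<L$.

Put $P=1/(2q)$ and $m_j=q\beta_j$. Since $Lw_j<\sigma_j$, we have $0<\beta_j<2\sigma_j$, so $m_j$ is an integer between $1$ and $4L^2$. By~\eqref{eq:approx}, the midpoint of $I_j$ is within $Lw_j/2$ of $m_jP$. Thus $I_j\subseteq[m_jP-Lw_j,\ m_jP+Lw_j]$. Every horizon is at most $|\varphi|B<2|\varphi|L^2P$. So $\varphi$ is $K$-wide modulo $P$, contrary to the hypothesis.\qed
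\end{proof}

\subsection{Encoding Tilings}

A \emph{tiling system} consists of a finite set $D$ of tiles, an initial tile $d_0$, relations $\mathit{Hor},\mathit{Ver}\subseteq D^2$, and sets $\mathit{Right},\mathit{Top}\subseteq D$. Tiles related by $\mathit{Hor}$ agree on membership in $\mathit{Top}$. Tiles related by $\mathit{Ver}$ agree on membership in $\mathit{Right}$.

A \emph{tiling} with $h$ rows and $\ell$ columns, where $1\le h,\ell\le\infty$, assigns a tile $\tau(i,j)$ to all $0\le i<h$ and $0\le j<\ell$. We require that $\tau(0,0)=d_0$, that consecutive tiles of a row are related by $\mathit{Hor}$, and that consecutive tiles of a column are related by $\mathit{Ver}$. Moreover, $\tau(i,j)$ is in $\mathit{Right}$ exactly when $j+1=\ell$, and in $\mathit{Top}$ exactly when $i+1=h$.

Fix a nondeterministic one-tape machine all of whose computations halt. The standard encoding~\cite{vEB97} turns an input into a tiling system in polynomial time. The bottom row spells the initial configuration, followed by blanks and optionally by a right border. Each further row performs one step, and the head cannot cross a border. A row of $\mathit{Top}$ tiles fits only above an accepting configuration. So a tiling exists only if the machine accepts. An accepting computation with $s$ cells, including the input, and $s'$ steps gives a tiling with $s+O(1)$ columns and $s'+O(1)$ rows.

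\begin{lemma}[Simulation]\label{lem:sim}
Let $\varphi$ be a formula that is in \MITL\ or contains an interval with infimum $0$. From $\varphi$ and a tiling system one can construct, in polynomial time, a formula $\Phi$ that uses only intervals of $\varphi$, has $|\Phi|\ge|\varphi|$, and satisfies the following.
\begin{enumerate}
\item If $\Phi$ is satisfiable, then there is a tiling.
\item Let $L$ be an integer with $\kappa(\varphi)>4|\varphi|L^5$. Suppose there is a finite tiling with at most $L/25$ columns and, in case all intervals of $\varphi$ are bounded, at most $L$ rows. Then $\Phi$ is satisfiable.
\end{enumerate}
\end{lemma}

The proof occupies the remainder of this subsection. We let $\Phi$ be the padded disjunction of formulas $\Phi_W$, one for each bounded interval $W$ of $\varphi$. If there is no bounded interval, then $\kappa(\varphi)=1$ and the empty disjunction suffices. Otherwise fix $W$, put $w=\wid W$, and let $B$ be as before.

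\subsubsection{Derived Operators.}
We may use no intervals except those of $\varphi$, so we first build shifts and an ``always'' operator from them. Let $I$ be bounded, and put $s=t+\sigma(I)$.
\begin{description}
\item[(S1)] If $\chi$ holds on a neighborhood of $s$, then $\Al_I\Ev_I\chi$ holds at $t$.
\item[(S2)] If $\chi$ holds on an open interval that contains $s$ and is longer than $\wid I$, then $\Ev_I\Al_I\chi$ holds at $t$.
\end{description}
For a singleton $I$, both formulas just say that $\chi$ holds at $s$. Otherwise consider the sets $t+r+I$ with $r\in I$. Each has $s$ in its closure, which gives (S1). They include every translate of $I$ that has $s$ in its interior, which gives (S2). Exponents will denote iterated operators. Since $\Ev_W^k$ is equivalent to $\Ev_{W+\dots+W}$, these facts apply to iterated operators too.

For any interval $I$, define
\[
\G_I\chi=\chi\wedge(\chi\U_I\top)\wedge\Al_I\chi .
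\]
At time $t$, this formula implies that $\chi$ holds on $[t,t+\overline I)$. Conversely, it is true if $\chi$ holds on the closure of that interval. Let $\G$ be $\G_I$ for an interval $I$ of $\varphi$ with supremum $B$, and let $\E=\neg\G\neg$. The same two statements then hold for $\G^k\chi$ and $[t,t+kB)$. For fixed $k$, the size of $\G^k\chi$ is $O(|\chi|+|\varphi|)$.

\subsubsection{Constructing the Formula.}
A \emph{move} is a pair $(+,I)$ or $(-,I)$, where $I$ is an interval of $\varphi$ with $\wid I\le w$. A \emph{label} is a triple $\lambda=(d,\gamma,\mu)$ of a tile, a color $\gamma\in\mathbb Z/6\mathbb Z$, and a move. Each label is a proposition. For $\lambda'=(d',\gamma',\mu')$, write $\lambda\prec\lambda'$ if $(d,d')\in\mathit{Hor}$, $\gamma'=\gamma+1$ and $\mu'=\mu$. We use four disjunctions of labels:
\begin{itemize}
\item $\mathit{any}$, of all labels;
\item $\mathit{start}$, of the labels with tile $d_0$;
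\item $\mathit{next}(\lambda)$, of the labels $\lambda'$ with $\lambda\prec\lambda'$;
\item $\mathit{up}(\lambda)$, of the labels $\lambda'$ with $(d,d')\in\mathit{Ver}$ and $\gamma'=\gamma$.
\end{itemize}
The formula $\Psi$ says that at most one label holds, and has the further conjuncts
\begin{align}
&\lambda\rightarrow\Ev_I\Al_I\,\mathit{up}(\lambda)
 &&\text{if }d\notin\mathit{Top}\text{ and }\mu=(+,I),\label{eq:fwd}\\
&\Al_I\Ev_I\lambda\rightarrow\mathit{up}(\lambda)
 &&\text{if }d\notin\mathit{Top}\text{ and }\mu=(-,I),\label{eq:bwd}\\
&\Al_W^{20}\Ev_W^{20}\lambda\rightarrow\Ev_W^{39}\Al_W\,\mathit{next}(\lambda)
 &&\text{if }d\notin\mathit{Right},\label{eq:exists}\\
&\neg(\Ev_W^{21}\lambda\wedge\Ev_W^{21}\lambda')
 &&\text{if }\gamma'=\gamma+1\text{ and }\lambda\not\prec\lambda'.\label{eq:forall}
\end{align}
If $w=0$, then $\varphi$ contains an interval $Z$ with infimum $0$. In this case we replace \eqref{eq:exists} and~\eqref{eq:forall} by
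\begin{equation}\label{eq:local}
\lambda\rightarrow(\lambda\U_Z\mathit{next}(\lambda))\qquad\text{if }d\notin\mathit{Right}.
\end{equation}
If $\varphi$ has an unbounded interval $J$, we set
\[
\Phi_W=\G^{40}\neg\mathit{any}\ \wedge\ \G_J\Psi\ \wedge\ \E^{60}\Al_W\mathit{start}.
\]
Otherwise we set
\[
\Phi_W=\G^{40}\neg\mathit{any}\ \wedge\ \G^{121}\Psi\ \wedge\ \E^{60}\bigl(\Al_W\mathit{start}\wedge\E^{60}\G^{40}\neg\mathit{any}\bigr).
\]

\subsubsection{From a Model to a Tiling.}
Take a model of $\Phi_W$. There are times $t_0\le u$ such that $\mathit{start}$ holds on $t_0+W$, the formula $\Psi$ holds on $[0,u)$, and no label holds on $[0,40B)$ or on $[u,u+40B)$. In the unbounded case we take $u=\infty$ and omit the last interval.

Call a time \emph{good} if it carries a label and is less than $u$. Good times are at least $40B$, and every time in $t_0+W$ is good. A labeled time within $20B$ of a good time is good. Since $w\le B$ and $\sigma(I)\le2B$, all labeled times chosen below are good, and $\Psi$ is used only at times in $[0,u)$.

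First let $w>0$. Call a time \emph{generic} if it differs from no discontinuity of the signal by a rational. All but countably many times are generic, and shifts by $\pm\sigma(I)$ preserve this property. The signal is constant near each generic time. A \emph{row} is a finite or infinite sequence $s_0,s_1,\dots$ of good generic times such that $|s_{j+1}-s_j|\le20w$, the labels satisfy $\lambda_0\prec\lambda_1\prec\cdots$, and a tile is in $\mathit{Right}$ exactly when it is the last.

To build the first row, pick a generic $s_0\in t_0+W$. Suppose the tile at $s_j$ is not in $\mathit{Right}$. By (S1), the premise of~\eqref{eq:exists} holds at $s_j-20\sigma(W)$. So $\mathit{next}(\lambda_j)$ holds on a translate of $W$ inside $[s_j-20w,\ s_j+20w]$. Pick a generic $s_{j+1}$ there.

All labels of a row have the same move $(\pm,I)$, and either all or none of its tiles are in $\mathit{Top}$. If none are, put $s_j'=s_j\pm\sigma(I)$. We claim that $\mathit{up}(\lambda_j)$ holds at $s_j'$. For the sign $-$, this follows from (S1) and~\eqref{eq:bwd}. For the sign $+$, if $\mathit{up}(\lambda_j)$ failed at $s_j'$, it would fail near $s_j'$. Then (S1) would give $\Al_I\Ev_I\neg\mathit{up}(\lambda_j)$ at $s_j$, contradicting~\eqref{eq:fwd}.

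The labels at $s_j'$ and $s_{j+1}'$ therefore have consecutive colors. These two times are at most $20w$ apart, so $\Ev_W^{21}$ reaches both from the time $(s_j'+s_{j+1}'-21\sigma(W))/2$. By~\eqref{eq:forall}, the two labels are related by $\prec$. Hence $s_0',s_1',\dots$ is again a row, and its tiles fit above those of the previous one. Repeating this until a $\mathit{Top}$ row appears, or forever, gives a tiling.

Now let $w=0$. Here a row is an increasing sequence of good times whose labels are as before, and in which $\lambda_j$ holds throughout $[s_j,s_{j+1})$. The first row is obtained from~\eqref{eq:local}; it cannot pass the unlabeled time $u$. All moves use singletons, so \eqref{eq:fwd} and~\eqref{eq:bwd} are exact shifts. Thus $\mathit{up}(\lambda_j)$ holds at $s_j'$ and, if $j$ is not last, throughout $[s_j',s_{j+1}')$. The color is constant on this interval and increases by one at $s_{j+1}'$. So the witness for~\eqref{eq:local} at $s_j'$ must be $s_{j+1}'$, and the new labels are related by $\prec$. Again we obtain a tiling. This proves part~1.

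\subsubsection{From a Tiling to a Model.}
Let $\tau$ be a tiling as in part~2, with $h$ rows and $\ell\le L/25$ columns. Take an $L$-layout $W,x_0,x_1,\dots$ from Lemma~\ref{lem:layout}. If $\varphi$ has an unbounded interval, use the increasing layout, translated so that $x_0=50B$. Otherwise use the layout with $L$ points, translated into $[50B,54B]$. Let $\mu_i$ be the move from $x_i$ to $x_{i+1}$, chosen arbitrarily for the last row. We place the label $(\tau(i,j),\ j\bmod6,\ \mu_i)$ on a \emph{block} $C_{i,j}$, and no label anywhere else. We check that this gives a model of $\Phi_W$.

First let $w>0$. Choose radii $w<r_0<r_1<\dots<r_{h-1}<2w$. Let $C_{i,j}$ be the closed interval with center $x_i+6wj$ and radius $r_i$. Blocks of one row are more than $2w$ apart. Blocks of different rows are more than $Lw-6(\ell-1)w-4w\ge21w$ apart. The four kinds of conjunct hold at every time $t$.
\begin{itemize}
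\item \emph{Conjunct~\eqref{eq:fwd}.} Let $t\in C_{i,j}$. Since $r_{i+1}>r_i$, the time $t+\sigma(I)$ is in the interior of $C_{i+1,j}$. Now apply (S2).
\item \emph{Conjunct~\eqref{eq:bwd}.} If $\lambda$ fails at $t+\sigma(I)$, it fails on an open interval around that time of length more than $2w$. Then the premise is false by (S2). Otherwise $t+\sigma(I)$ lies in a block $C_{i,j}$ labeled $\lambda$, and so $t\in C_{i+1,j}$.
\item \emph{Conjunct~\eqref{eq:exists}.} Assume the premise, and put $s=t+20\sigma(W)$. Instantiating each $\Al_W$ at the midpoint of $W$ shows that $\lambda$ holds within $10w$ of $s$, in some block $C_{i,j}$. So the center $z$ of $C_{i,j+1}$ is within $18w$ of $s$. From $t$, the operator $\Ev_W^{39}$ reaches every time less than $19.5w$ from $s-\sigma(W)/2$. In particular it reaches $z-\sigma(W)/2$, where $\Al_W\mathit{next}(\lambda)$ holds.
\item \emph{Conjunct~\eqref{eq:forall}.} Two labeled times at most $21w$ apart lie in the same row, in columns $j,j'$ with $|j-j'|\le4$. If $j'\equiv j+1\pmod6$, then $j'=j+1$, so the labels are related by $\prec$.
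\end{itemize}
Consecutive points of the layout are at most $2B$ apart, so $Lw<2B$. Hence all of row $i$ lies within $2B$ of $x_i$.

If $w=0$, let $C_{i,j}=[x_i+j\epsilon,\ x_i+(j+1)\epsilon)$. Here $0<\epsilon<\overline Z$ is so small that the rows are disjoint and $\ell\epsilon<2B$. Then \eqref{eq:fwd}, \eqref{eq:bwd} and~\eqref{eq:local} hold by construction.

In both cases no label occurs before $48B$, and $\Al_W\mathit{start}$ holds at $x_0-\sigma(W)/2\in[49B,54B]$. If all intervals are bounded, no label occurs after $56B$. So $\Phi_W$ holds, and Lemma~\ref{lem:sim} is proved.

\subsection{Completing the Characterization}

\subsubsection{Deriving a Contradiction.}
We prove parts 1 and~2 of Theorem~\ref{thm:dichotomy}. Suppose that (a) holds and (c) fails. Let $\mathcal F'$ consist of the formulas of $\mathcal F$ to which Lemma~\ref{lem:sim} applies and which, for part~1, contain an unbounded interval. Adding a conjunct $\Ev_J\top$ for a fixed admitted interval $J$ increases the size by a constant and does not decrease the index. So the index is not polynomially bounded on $\mathcal F'$. Define
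\[
g_0(n)=\min\bigl(2^n,\ \max\{\kappa(\varphi):\varphi\in\mathcal F',\ |\varphi|\le n\}\bigr),
\]
where $\max\emptyset=0$. The test described before Theorem~\ref{thm:upper} computes $g_0$ in polynomial space. Hence $g_0$ is a superpolynomial bound.

Let $\mathcal N$ be a fixed machine that, on input $(\mathcal M,s)$, simulates $\mathcal M$ on the empty input within $s$ cells (for part~1) or $s$ steps (for part~2). With a step counter we ensure that all its computations halt. There is a constant $e$ such that, whenever $s>|\mathcal M|$ and $\mathcal N$ accepts, its tiling system has a finite tiling with at most $s^e$ columns and, for part~2, at most $s^e$ rows. Put
\[
g(n)=\bigl\lfloor g_0(n)^{1/(5e+27)}\bigr\rfloor .
\]
This is again a superpolynomial bound.

Given $\mathcal M$, let $n=|\mathcal M|$ and $s=g(n)$. If $s\le n$, decide directly whether $\mathcal N$ accepts $(\mathcal M,s)$. Otherwise put $L=25s^e$. Since $4\cdot25^5<2^{26}$, we have
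\[
4nL^5<s^{5e+27}\le g_0(n).
\]
Search for $\varphi\in\mathcal F'$ with $|\varphi|\le n$ and $\kappa(\varphi)\ge g_0(n)$, and construct $\Phi$ by Lemma~\ref{lem:sim}. Then $\Phi\in\mathcal F$, and $\Phi$ is satisfiable if and only if $\mathcal N$ accepts $(\mathcal M,s)$. By (a), the whole procedure uses polynomial space. For part~1 it decides $\mathrm{Space}_g$, contradicting Lemma~\ref{lem:space}. For part~2 it decides $\mathrm{Time}_g$, contradicting (H).

\subsubsection{Necessity of the Hypothesis.}
Part~3 rests on a small model property, which is proved in the appendix.

\begin{lemma}[Small Models]\label{lem:small}
Consider formulas of size $n$ whose intervals all have the form $[a,b]$ with integers $1\le a<b\le N$. Their satisfiability is decidable in nondeterministic time polynomial in $n+N$.
\end{lemma}

So there is a constant $e$ with the following property. From such a formula $\varphi$ and a number $N>n$, we can build in polynomial time a machine $\mathcal M$ with $|\mathcal M|\ge n$. It runs for at most $N^e$ steps, and accepts the empty input if and only if $\varphi$ is satisfiable.

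Suppose $\mathrm{Time}_g\in\PSPACE$ for a superpolynomial bound $g$. Put $N(n)=\lfloor g(n)^{1/e}\rfloor$. Let $\mathcal F$ consist of the formulas $\varphi$ whose intervals all have the form $[a,b]$ with integers $1\le a<b\le N(|\varphi|)$. This is an interval fragment contained in \MITL. Let $\varphi\in\mathcal F$ have size $n$. If $N(n)\le n$, Lemma~\ref{lem:small} decides its satisfiability in polynomial space. Otherwise $\varphi$ is satisfiable if and only if $\mathcal M\in\mathrm{Time}_g$, because $N(n)^e\le g(n)\le g(|\mathcal M|)$. So (a) holds.

For large $n$, put $r=\lfloor\sqrt{N(n)}\rfloor$ and pad $\Al_{[1,r^2]}\Ev_{[r,r+1]}p$ to size at least $n$. The result belongs to $\mathcal F$ and has size $O(n)$. By Example~\ref{ex:index}, its index is at least $r/2$, which is not polynomially bounded. So (c) fails. This completes the proof of Theorem~\ref{thm:dichotomy}.

The same lemmas show how the complexity depends on the number of distinct intervals.

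\begin{corollary}
Satisfiability and model checking are in \PSPACE\ for \MTL\ formulas with one distinct interval. For formulas over two intervals $[r,r+1]$ and $[1,r^2]$, where the integer $r\ge2$ is part of the input, satisfiability is \NEXP-complete. Over $[r,r+1]$ and $(0,\infty)$ it is \EXPSPACE-complete.
\end{corollary}
\begin{proof}
The first claim follows from Example~\ref{ex:index} and Corollary~\ref{cor:upper}. The other two upper bounds come from Lemma~\ref{lem:small} and from~\cite{AFH96,RV18}. For hardness, apply Lemma~\ref{lem:sim} to $\Al_{[1,r^2]}\Ev_{[r,r+1]}p$ and to $\Al_{(0,\infty)}\Ev_{[r,r+1]}p$. Both have size $O(\log r)$ and index at least $r/2$. So an $r$ with polynomially many bits allows any exponential $L$.\qed
\end{proof}

\section{Conclusion}

We extended the \PSPACE\ bound for \MITLwi\ to all \MTL\ formulas of polynomial index, including formulas whose timed automata need exponentially many clocks. We also showed that the index determines which interval fragments of \MITL\ are in \PSPACE. This is unconditional for fragments that admit an unbounded interval. For all fragments together, it is equivalent to hypothesis (H). Outside \MITL, the characterization covers the fragments of \MTL\ that admit an interval starting at $0$. We have not classified the fragments that have singleton intervals and admit no such interval.

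\appendix
\section{Proofs}

This appendix contains the two proofs postponed from Section~\ref{sec:necessity}.

\subsubsection{Proof of Lemma~\ref{lem:space}.}
Suppose $\mathrm{Space}_g\in\PSPACE$. For an encoding $x$ of a machine, let $\mathcal M_x$ be a machine of size at least $|x|$ that writes $x$ on its tape and then runs the machine encoded by $x$. The set $\Lambda=\{x:\mathcal M_x\notin\mathrm{Space}_g\}$ is decided by a deterministic machine $\mathcal M$ in polynomial space. So there is a polynomial $p$ such that $\mathcal M_x$ uses at most $p(|x|)$ cells whenever $x$ encodes $\mathcal M$.

Since $g$ is not polynomially bounded, there are arbitrarily large $n$ with $g(n)\ge p(n)$. Let $x$ encode $\mathcal M$, padded to such a length $n$. Then $\mathcal M_x$ uses at most $g(|\mathcal M_x|)$ cells. Hence $\mathcal M$ accepts $x$ if and only if $\mathcal M_x\in\mathrm{Space}_g$, that is, if and only if $x\notin\Lambda$. This is a contradiction.\qed

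\subsubsection{Proof of Lemma~\ref{lem:small}.}
We may assume $N\ge1$. Put $R=nN$, and let $f$ be a model of the formula. Truth at time $0$ depends only on $f$ over $[0,R]$. So we may assume that $f$, and hence every subformula, is constant on $(R,\infty)$.

Consider a subformula $\theta=\theta_1\U_I\theta_2$. Call a maximal interval on which $\theta_1$ holds \emph{long} if its length is at least $1$. There are $O(R)$ long intervals. Since $\underline I\ge1$, the truth set of $\theta$ is the union, over the long intervals with endpoints $s<e$, of the sets
\[
[s,e)\cap\bigcup\{v-I: v\le e\text{ and }\theta_2\text{ holds at }v\}.
\]
Each $v-I$ has length at least $1$. So within $[0,R]$ this set has at most $\min(e,R)-s+2$ components. Summing over the long intervals shows that $\theta$ has $O(R)$ discontinuities.

The \emph{cut points} are the integers in $[0,R]$ together with, for each until subformula, its discontinuities and the finite endpoints of its long intervals. A \emph{cell} is an open interval between consecutive cut points. There are $O(nR)$ cells, each of length at most $1$, and every until subformula is constant on each cell.

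Divide each cell into \emph{pieces}, namely the discontinuities of $f$ in the cell and the open intervals that remain. Every subformula is constant on each piece. For every subformula and each truth value, mark the first and the last piece of the cell on which the subformula has that value, if there is one. In each maximal stretch of unmarked pieces of a cell, choose a point, and replace $f$ throughout the stretch by its value at that point. The resulting signal $f'$ has $O(n^2R)$ discontinuities.

For a subformula $\theta$, let $\theta'$ be obtained from the truth value of $\theta$ along $f$ by the same replacement. The choice of marks gives the following property.
\begin{quote}
$(*)$ If an interval meets every cell in a possibly empty initial or final segment of that cell, then $\theta$ and $\theta'$ take the same set of values on it.
\end{quote}
In particular, $(*)$ applies to every interval of length at least $1$.

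We show by induction that $\theta'$ is the truth value of $\theta$ along $f'$. The atomic and Boolean cases are immediate. Let $\theta=\theta_1\U_I\theta_2$; then the replacement leaves $\theta$ unchanged. Fix $t$, and let $V$ be the set of $v\in t+I$ such that $\theta_1$ holds on $(t,v)$. Since $v-t\ge1$, property $(*)$ shows that $\theta_1'$ defines the same set $V$. This set is empty or equals $(t+I)\cap(-\infty,e]$, where $e$ is a cut point or $\infty$. As $t+I$ has length at least $1$, property $(*)$ applies to $V$. So $\theta_2$ holds somewhere in $V$ if and only if $\theta_2'$ does. This completes the induction, and shows that $f'$ is a model.

A warp of period $1$ moves all discontinuities of $f'$ to multiples of $1/Q$, for some integer $Q=O(n^2R)$. Along the warped signal, every subformula is constant between consecutive multiples of $1/Q$, as one sees by applying warps that fix these multiples. Such a signal can therefore be guessed, and the formula evaluated bottom-up, in time polynomial in $n+N$.\qed

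\end{document}
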